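\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{ithm}[subsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{iremark}[subsection]{Remark}
\def\numequation{\addtocounter{subsubsection}{1}\begin{equation}}
\renewcommand{\theequation}{\arabic{section}.\arabic{subsection}.\arabic{subsubsection}}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Cbar}{\overline{\mathcal C}}
\newcommand{\Zbar}{\overline{\mathcal Z}}
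\newcommand{\gM}{\mathfrak M}
\newcommand{\gp}{\mathfrak p}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}
\title[Components of moduli stacks in higher rank]{Components of moduli
stacks of potentially Barsotti--Tate representations in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd $p$, Caraiani, Emerton, Gee and Savitt determined the irreducible
components of the stacks of two-dimensional tamely potentially
Barsotti--Tate representations, and showed that each is birational to a
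component of a stack of Breuil--Kisin modules. We prove the corresponding
theorem in every dimension, for every $p$-adic field and every Hodge type
with weights in $\{0,1\}$, under a condition on the tame type which always
holds in dimension two. We also show that the unconditional statement is
false, already in dimension three.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p$ be any prime, and let $K/\Q_p$ be a finite extension with
ramification degree $e$ and residue degree $f$. To an $n$-dimensional tame
inertial type $\tau$ and a Hodge type with weights in $\{0,1\}$ one
attaches a proper morphism of $p$-adic formal algebraic stacks
\[ \Theta:\cC^\tau\to\cZ^\tau . \]
The source classifies Breuil--Kisin modules with descent data of type
$\tau$. The target is its scheme-theoretic image in the stack of \'etale
$\varphi$-modules, and serves as a moduli stack of potentially
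Barsotti--Tate representations. Write $\cC^{\tau,1}$ and $\cZ^{\tau,1}$ for
the underlying reduced stacks.

When $n=2$, $p>2$ and the weights are regular, the main theorem of
\cite{cegsC} says which components of $\cC^{\tau,1}$ are contracted by
$\Theta$, and shows that the others map birationally onto distinct
components of $\cZ^{\tau,1}$. In this paper we study the same question for
arbitrary $n$.

The proof in \cite{cegsC} parametrises a dense part of each component by
extensions of two characters, and tells components apart by their Serre
weights. For $n>2$ the weights are irregular, and $\cZ^{\tau,1}$ has smaller
dimension than the stack of all mod $p$ representations \cite{EG}, so that
Serre weights no longer label its components. Our approach is to find, on
each uncontracted component, one point whose fibre under $\Theta$ is a
reduced point. To do so we let the Frobenius matrices degenerate until all
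their exterior powers have rank one. In the limit the equations of the fibre
involve only a pair of flags for each embedding of the residue field, and
the size of $e$ no longer matters. We solve them by counting folded
galleries in the building of $\GL_n$.

We need some notation to state the results. Let $\iota_j$, $j\in\Z/f\Z$, be
the embeddings of the residue field of $K$ into $\overline\F_p$, with
$\iota_{j+1}^p=\iota_j$. The Hodge type is given by the multiplicities
$d_\psi\in[0,n]$ of the weight $1$ at the embeddings
$\psi:K\to\overline\Q_p$. Put
\[ \mu_j=\sum_{\psi\mid\iota_j}(1^{d_\psi},0^{n-d_\psi})\in\Z^n,\qquad
   d=\sum_\psi d_\psi(n-d_\psi). \]
Choose a uniformiser $\pi$ and an unramified extension $L/K$, with residue
field of order $N+1$, such that $\tau$ becomes trivial over
$K'=L(\pi^{1/N})$. Write $\tau=\bigoplus_a\omega_j^{c_{j,a}}$, where
$\omega_j$ is the character $g\mapsto g(\pi^{1/N})/\pi^{1/N}$ composed with
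an embedding above $\iota_j$. The \emph{exponents} of $\tau$ at $j$ are the
elements of the cosets $-c_{j,a}/N+\Z$. List them with multiplicity as
$(x_{j,a})_{a\in\Z}$, where
\[ 0\le x_{j,1}\le\dots\le x_{j,n}<1,\qquad x_{j,a+n}=x_{j,a}+1. \]
For each $j$ there is a unique strictly increasing map $s:\Z\to\Z$ with
$x_{j+1,s(a)}=px_{j,a}$. We omit $j$ from the notation, and write $s^l$ for
a composite of $l$ successive such maps.

A \emph{profile} is a tuple $\lambda=(\lambda_j)$, where $\lambda_j$ is a
permutation of $\mu_j$, extended periodically to $\Z$, such that
$\lambda_{j,a}\ge\lambda_{j,a+1}$ whenever $x_{j,a}=x_{j,a+1}$. Let
$\cP_\tau$ be the set of profiles with the following property: whenever
$a<b$ and $l\ge1$ satisfy $p^l(x_{j,b}-x_{j,a})<1$,
\[ \lambda_{j,a}<\lambda_{j,b}\quad\Longrightarrow\quad
   \lambda_{j+l,s^l(a)}\le\lambda_{j+l,s^l(b)} . \]
Each profile gives a closed substack $\Cbar(\lambda)$ of $\cC^{\tau,1}$,
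whose image we denote by $\Zbar(\lambda)$.

A finite subset of $\R/\Z$ is \emph{separated} if it can be covered by
closed arcs (possibly points) of length less than $1/p$, at distance more
than $1/p$ from one another, whose images under multiplication by $p$ are
pairwise disjoint. We call $\tau$ \emph{separated} if its exponents at each
$j$ are separated. This holds for:
\begin{itemize}
\item every tame type, if $n\le2$;
\item every principal series type, if $f=1$ (the exponents lie in
  $\frac1{p-1}\Z$);
\item every type whose distinct exponents at each $j$ differ by more than
  $1/p$, whatever their multiplicities.
\end{itemize}
The condition does not involve $e$ or the Hodge type.

\begin{ithm}\label{thm:main}
Let $p$, $K$, $n$ and $(d_\psi)$ be arbitrary, and let $\tau$ be separated.
\begin{enumerate}
\item The irreducible components of $\cC^{\tau,1}$ are the
  $\Cbar(\lambda)$. They are pairwise distinct and have dimension $d$.
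\item The irreducible components of $\cZ^{\tau,1}$ are the $\Zbar(\lambda)$
  with $\lambda\in\cP_\tau$. They are pairwise distinct and have dimension
  $d$. If $\lambda\notin\cP_\tau$, then $\dim\Zbar(\lambda)<d$.
\item The morphism $\Theta$ is an isomorphism over a dense open substack of
  $\cZ^\tau$. In particular $\Cbar(\lambda)\to\Zbar(\lambda)$ is birational
  for $\lambda\in\cP_\tau$, a general point of each component of
  $\cZ^{\tau,1}$ has a unique Breuil--Kisin model in $\cC^{\tau,1}$, and
  the special fibre of $\cZ^\tau$ is generically reduced.
\end{enumerate}
\end{ithm}

\begin{iremark}
Let $n=2$, $d_\psi=1$ and $\tau=\eta\oplus\eta'$ with $\eta\ne\eta'$. The
profile $J$ of \cite{cegsC} is then the set of $j$ at which $\lambda_j$
attaches the entry $e$ to $\eta$, and our $\cP_\tau$ agrees with theirs.
Thus Theorem~\ref{thm:main} contains \cite[Thm.~1.1]{cegsC}, apart from the
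assertion about Serre weights, and extends it to $p=2$. It also gives a
local proof of generic reducedness, which for $n=2$ and $p>2$ was proved in
\cite{cegsA} using global methods.
\end{iremark}

One would like to drop the hypothesis on $\tau$, allowing for some other
set $\cP_\tau$. Part (1) does hold for all tame types. The other two parts
do not, whatever set one chooses.

\begin{ithm}\label{thm:counter}\leavevmode
\begin{enumerate}
\item Let $n=3$ and $p>2$, and suppose that $K$ is ramified or that
  $K=\Q_{p^2}$. For a suitable Hodge type and tame type there are profiles
  $\lambda\ne\lambda'$ such that $\Zbar(\lambda)=\Zbar(\lambda')$ is an
  irreducible component of $\cZ^{\tau,1}$.
\item Let $m\ge2$, $n=4m-2$, $p\ge3m-1$ and $e\ge n-1$. For a suitable
  Hodge type, tame type and profile $\lambda'$, the morphism
  $\Cbar(\lambda')\to\Zbar(\lambda')$ is generically finite of degree at
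  least $m!$.
\end{enumerate}
\end{ithm}

These examples come from intersection numbers of Schubert varieties. We do
not determine the components of $\cZ^{\tau,1}$ for general types which are
not separated.

We end with a word on earlier work. Theorem~\ref{thm:main}(1) follows from
the theory of local models \cite{PR05}, and for principal series types it is
due to Caraiani and Levin \cite{CL}; the new statements are (2) and (3). For
$n=2$ and $K$ unramified, much more is known about $\cZ^\tau$ and its
components \cite{LHMM,KS}, and about the images of the contracted components
\cite{BBH,KLS}. In higher rank, with $K$ unramified, Le, Le Hung, Levin and
Morra show that all Breuil--Kisin models are unique when $\tau$ is
sufficiently generic \cite{LLHLM18,LLHLM23}, and Bartlett proves the
irreducibility of some irregular crystalline loci \cite{Ba}. In our setting
models are usually not unique, and whole components can be contracted. Our
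proof borrows folded galleries from \cite{GL}, a bound of Guilhot \cite{Gu},
and Lusztig's form of an algorithm of B\'edard \cite{Lu}.

\subsection{Notation and conventions}
Let $\cO$ be the ring of integers of a sufficiently large finite extension
of $\Q_p$, with uniformiser $\varpi$, and put $\kappa=\overline\F_p$. Points
of special fibres are $\kappa$-points. The endomorphism $\varphi$ of
$\kappa((v))$ is $\kappa$-linear and sends $v$ to $v^p$. A \emph{general}
element of a connected pro-algebraic group is one lying over a suitable
dense open subset of an algebraic quotient. The length function on the
extended affine Weyl group of $\GL_n$, or of $\GL_n^f$, is $\ell$.

\section{Preliminaries}

\subsection{Norms}
Let $V$ be an $n$-dimensional $\kappa((v))$-vector space. A \emph{norm} on
$V$ is a function of the form $y(\sum c_ae_a)=\min_a(\val c_a+q_a)$, where
$(e_a)$ is a basis and $q\in\R^n$. We say that the basis \emph{splits} $y$,
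with \emph{coordinates} $q$. The \emph{values} of $y$, or of $q$, are the
elements of the cosets $q_a+\Z$, counted with multiplicity. The norm is
\emph{regular} if all multiplicities are one. It gives a chain of lattices
$y_{\ge\theta}$, with graded pieces $\gr_\theta y$, and it induces norms on
subquotients of $V$. The \emph{value} of an endomorphism $X$ is
$\min_{m\ne0}(y(Xm)-y(m))$.

Two norms, or a norm and a complete flag, are split by a common basis. The
norms form the extended building of $\GL(V)$, and the regular norms are the
interior points of its chambers. The chambers whose closure contains $y$
form the \emph{residue} of $y$; they correspond to tuples of complete flags
in the $\gr_\theta y$, $\theta\in\R/\Z$. Any chamber $c'$ has a projection
to a given residue, and
\[ \dist(c,c')=\dist(c,\proj c')+\dist(\proj c',c') \]
for every $c$ in the residue, where $\dist$ is the gallery distance. See
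\cite{AB} for the language of buildings.

A \emph{Frobenius map} $\phi:V\to V'$ is a $\varphi$-semilinear map taking
bases to bases. If $(e_a)$ splits $y$ with coordinates $q$, then $\phi y$ is
the norm split by $(\phi e_a)$ with coordinates $pq$. For a subspace $W$ we
write $\phi W$ for the span of its image. For an endomorphism $X$ we define
$\phi(X)$ by $\phi(X)\circ\phi=\phi\circ X$.

\subsection{Moduli of Breuil--Kisin modules with descent data}
\label{ss:stacks}
Let $V_j=\kappa((v))^n$, with standard basis $e_1,\dots,e_n$ extended by
$e_{a+n}=ve_a$. Let $x_j$ be the norm with coordinates $x_{j,a}$, and let
$P_j$ be its stabiliser, with Lie algebra $\gp_j$. Let $I_j\subset P_j$ be
the Iwahori subgroup fixing all the lattices $\langle e_b:b\ge a\rangle$.
Define $\phi:V_j\to V_{j+1}$ by $\phi(e_a)=e_{s(a)}$, so that
$\phi x_j=x_{j+1}$. These groups and maps are also defined over $\cO$. Put
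$P=\prod P_j$ and $I=\prod I_j$.

Let $\gM$ be a Breuil--Kisin module with descent data from $K'$ to $K$ of
type $\tau$, as in \cite[\S2]{cegsC}, in the variable $u$ with $u^N=v$. Then
$\gM[1/u]^{\Gal(K'/K)}=\bigoplus_jM_j$ is an \'etale $\varphi$-module. The
group $\Gal(L/K)$ permutes the components of $\gM$ freely, and $N$ is prime
to $p$. So locally on the base we can choose inertial eigenbases of $\gM$
and multiply them by the $u^{Nx_{j,a}}$ to get bases of the $M_j$. Such
bases form a $P$-torsor. In them the Frobenius $M_{j-1}\to M_j$ is
$\Phi=A_j\phi$ for a matrix $A_j$, and a change of basis acts by
\numequation\label{eq:action}
A_j\longmapsto h_j^{-1}A_j\phi(h_{j-1}).
\end{equation}
Let $\cA_j$ be the preimage in the loop group of the $\varpi$-adic
completion of the canonical local model of \cite{PR05}, for the parahoric
$P_j$ and the weights at the $\psi\mid\iota_j$. We define
$\cC^\tau=[\prod_j\cA_j/P]$, for the action \eqref{eq:action}. This is the
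stack of \cite{cegsB,CL} in the cases considered there.

By \cite[Thm.~A]{PR05} the local model is flat, its generic fibre is a
product of Grassmannians, and its special fibre is the reduced union of the
Schubert varieties indexed by the $\mu_j$-admissible set. Hence $\cC^\tau$
is flat, and its special fibre $\cC^{\tau,1}$ is the reduced union of the
closures $\Cbar(\lambda)$ of the strata
\[ \cC(\lambda)=[Pv^\lambda P/P]. \]
The profiles index these double cosets without repetition. For $w$ in the
extended affine Weyl group of $\GL_n^f$, put $\cY_w=[IwI/I]$, again for the
action \eqref{eq:action}. A sufficiently deep congruence subgroup acts
freely, with the same orbits as for left translation \cite[\S2]{PR09}.
Therefore
\[ \dim\cY_w=\ell(w),\qquad \dim\cC(\lambda)=\ell(v^\lambda)
   =\sum_j\sum_{a<b}(\mu_{j,a}-\mu_{j,b})=d. \]
This proves Theorem~\ref{thm:main}(1), for every tame type.

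The morphism from $\cC^\tau$ to the stack $\cR$ of \'etale $\varphi$-modules
is representable and projective \cite{PR09}. Its scheme-theoretic image
$\cZ^\tau$ is a flat $\varpi$-adic formal algebraic stack of finite type
(see \cite{EGimages} and \cite[Prop.~A.21]{EG}). The fibre of $\Theta$
through the point $A=(A_j)$ is the \emph{Kisin variety}
\[ \{(h_jP_j)_j: h_j^{-1}A_j\phi(h_{j-1})\in\cA_j\text{ for all }j\}, \]
with its natural scheme structure. We identify its points with the tuples of
norms $y_j=h_jx_j$.

\begin{lem}\label{lem:equidim}
The stack $\cZ^{\tau,1}$ is equidimensional of dimension $d$.
\end{lem}
\begin{proof}
Let $\Spf R\to\cZ^\tau$ be smooth of relative dimension $m$. By formal GAGA
the pullback of $\cC^\tau$ is the completion of an $\cO$-flat projective
$R$-scheme $W$, which surjects onto $\Spec R$. By comparison with the local
model, the local rings of $W$ at closed points are equidimensional of
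dimension $d+m+1$. An \'etale $\varphi$-module with coefficients in the
integers of a $p$-adic field has at most one Breuil--Kisin model
\cite[Prop.~2.1.12]{Ki}, so $W[1/p]\to\Spec R[1/p]$ is finite. Thus each
component of $\Spec R$ has dimension $d+m+1$ at each of its closed points,
and $R/\varpi$ is equidimensional of dimension $d+m$.
\end{proof}

\section{Norms and pairs of flags}\label{sec:flags}

In this section we fix a Frobenius map $\phi:V\to V'$ and complete flags
\[ 0=F_0\subset\dots\subset F_n=V,\qquad V'=E^0\supset\dots\supset E^n=0, \]
with a basis of each graded piece. Our aim is
Proposition~\ref{prop:minimum}, which locates the minima of a function
attached to these data.

\subsection{Numerical invariants}
For a norm $y$ on $V$, let $F(y)\in\R^n$ be the coordinates of the norms
induced on the lines $F_i/F_{i-1}$. Define $E(z)$ for a norm $z$ on $V'$ in
the same way, using the lines $E^{i-1}/E^i$. Let $U_F$ be the unipotent
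radical of the stabiliser of $F$. Then $F(y)=F(y')$ if and only if
$y'\in U_Fy$. Put
\[ \cL(q)=\sum_{i<k}\lfloor q_i-q_k\rfloor,\qquad
   S_i(q,\theta)=\sum_{k\le i}\lfloor q_k-\theta\rfloor,\qquad
   D(y)=\cL(E(\phi y))-\cL(F(y)). \]
The following is a version of Ehresmann's criterion for the Bruhat order.

\begin{lem}\label{lem:order}
Suppose that $q,q'\in\R^n$ have the same values and the same sum, and that
$S_i(q,\theta)\le S_i(q',\theta)$ for all $i,\theta$. Then
$\cL(q)\le\cL(q')$, with equality only if $q=q'$.
\end{lem}
\begin{proof}
Suppose that $q\ne q'$, and let $i$ be the first index at which they differ.
Then $i<n$ and $q_i<q_i'$. Let $k>i$ be least such that $q_k+\Z$ meets
$(q_i,q_i']$. It exists: if $q_i'-q_i\ge1$ then $k=i+1$, and otherwise
$q_i'$ is congruent to a later coordinate of $q$. Take $\delta\in(0,1]$ with
$q_i+\delta\equiv q_k\pmod\Z$. Obtain $q''$ from $q$ by adding $\delta$ to
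$q_i$ and subtracting it from $q_k$; this preserves the values and the sum.

We have $\cL(q'')>\cL(q)$. Indeed the term $(i,k)$ increases, the terms
involving an index between $i$ and $k$ do not decrease, and for any other
index the two terms that change have constant sum.

The only change in $S_l(\cdot,\theta)$ is an increase by one when $i\le l<k$
and $\theta\in(q_i,q_i+\delta]$ modulo $\Z$. In this range
$S_l(q,\theta)<S_l(q',\theta)$. This is clear if $q'_i-q_i\ge1$. Otherwise,
as $\theta$ increases to just beyond $q'_i$, it passes $q'_i$ and no
translate of $q_i,\dots,q_l$. So the difference
$S_l(q',\theta)-S_l(q,\theta)$ drops by at least one and stays non-negative.

Thus $(q'',q')$ satisfies the hypotheses. Repeating the construction, we
reach $q'$ after finitely many steps.
\end{proof}

\subsection{Transversality}
Let $N_i\in\Z\cup\{\infty\}$ be the valuation of the determinant of
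$\phi F_i\to V'/E^i$. Let $y$ be a norm and $\Lambda=(\phi y)_{\ge\theta}$.
The lattice $\Lambda\cap\phi F_i$ maps into the image of $\Lambda$ in
$V'/E^i$, so that
\[ N_i\ge S_i(pF(y),\theta)-S_i(E(\phi y),\theta). \]
Equality holds exactly when the projector $\pr_i$ onto $\phi F_i$ along
$E^i$ exists and preserves $\Lambda$. Let $n_i(y)$ be the maximum over
$\theta$ of the right hand side. It depends only on $F(y)$ and $E(\phi y)$.
We call $y$ \emph{transverse} if $N_i=n_i(y)$ for all $i$.

\begin{lem}\label{lem:transverse}
Suppose that $\phi y$ is regular, with stabiliser $I'$. The $g\in I'$ such
that $y$ is transverse for $(F,gE)$ form a dense open subset.
\end{lem}
\begin{proof}
We use the cyclic shift argument familiar from quantum Schubert calculus
\cite{Po}. Choose a basis $(e_a)$ splitting $y$ and $F$. After translating
$E$ by $I'$ we may assume that $(\phi e_a)$ splits $E$. Fix $i$, and put
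$\mathsf I=\{a:e_a\in F_i\}$ and $\mathsf J=\{a:\phi e_a\notin E^i\}$. Let
$\theta$ attain the maximum $n_i(y)$, and rescale $\phi e_a$ to a vector
$e'_a$ with value in $[\theta,\theta+1)$. The equality $N_i=n_i(y)$ for $gE$
says that the minor of $g^{-1}$ with rows $\mathsf J$ and columns
$\mathsf I$, in this basis, is a unit. This is an open condition.

By maximality, for each $\theta'$ there are at least as many $a\in\mathsf I$
as $a\in\mathsf J$ for which $e'_a$ has value less than $\theta'$. So there
is a bijection
$\beta:\mathsf I\setminus\mathsf J\to\mathsf J\setminus\mathsf I$ which
increases values. Let $g^{-1}$ send $e'_a$ to $e'_a+e'_{\beta(a)}$ for
$a\in\mathsf I\setminus\mathsf J$, and fix the other basis vectors. Then
$g\in I'$, and the minor is $\pm1$.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $y$ be a norm such that $q=F(y)$ satisfies $q_k-q_i\notin(0,1/p]+\Z$ for
all $i<k$. Let $h$ be a point of $U_F$ over $\kappa$ or over the dual
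numbers $\kappa[\epsilon]$. Suppose that for each $i$ the projector $\pr_i$
exists, and that $\pr_i$ and $\pr'_i=\phi(h)^{-1}\pr_i\phi(h)$ have value at
least $-1$ for $\phi y$. Then $h$ fixes $y$.
\end{lem}
\begin{proof}
Let $(e_i)$ split $y$, with $F_i=\langle e_1,\dots,e_i\rangle$ and
$y(e_i)=q_i$. Suppose inductively that $h$ is an isometry on $F_i$, and put
$m=he_{i+1}-e_{i+1}\in F_i$. Then
\[ \phi(m)=\phi(h)\pr'_i(\phi e_{i+1})-\pr_i(\phi e_{i+1}). \]
The image of $\pr_i'$ is $\phi F_i$, on which $\phi(h)$ is an isometry.
Hence $py(m)\ge pq_{i+1}-1$, that is, $q_{i+1}-y(m)\le1/p$. If $m\ne0$ then
$y(m)$ is congruent to one of $q_1,\dots,q_i$, so the hypothesis gives
$y(m)\ge q_{i+1}$.
\end{proof}

\subsection{Folded galleries}\label{ss:galleries}
Let $y_0,y_1$ be norms such that $\phi y_0,\phi y_1$ are regular. Choose a
basis splitting both, and a path of norms $y_t$ whose coordinates $q(t)$
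cross the hyperplanes $q_a-q_b\in\frac1p\Z$ one at a time, and none of them
twice. Suppose that $r$ of the crossings are \emph{integral}, meaning that
$q_a-q_b\in\Z$, and that the remaining $r'$ are \emph{fractional}. The $y_t$
trace out a minimal gallery of length $r$, the \emph{first gallery}. The
$\phi y_t$ trace out one of length $r+r'$, the \emph{second gallery}.

The chambers containing a panel correspond to the lines in a two-dimensional
graded piece. The flag ($F$ for the first gallery, $E$ for the second)
induces one of these lines, and we call that chamber \emph{special}. The map
$F(\cdot)$, or $E(\cdot)$, sends all the other chambers to one alcove in
$\R^n$, and the special chamber to the adjacent alcove. A step of either
gallery is \emph{down} if it ends at the special chamber, \emph{up} if it
starts there, and a \emph{fold} otherwise. A down step raises
$\cL(F(\cdot))$, or lowers $\cL(E(\cdot))$, by one. Counting the steps of
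both galleries, we have
\numequation\label{eq:updown}
D(y_1)-D(y_0)=\up-\down.
\end{equation}
The \emph{pattern} is the list of the kinds of all $2r+r'$ steps.

Let $I_0$ and $I'_0$ be the stabilisers of $y_0$ and $\phi y_0$. Each $y$ in
the Schubert cell $I_0y_1$ is the end of a translate of the first gallery,
and so has a pattern. The pattern determines $F(y)$ and $E(\phi y)$ from
$F(y_0)$ and $E(\phi y_0)$.

\begin{lem}\label{lem:count}
Fix a pattern. Let $\Sigma\subset I'_0\times I_0y_1$ be the set of $(g,y)$
such that $y$ has this pattern for $(F,gE)$.
\begin{enumerate}
\item If $\down>r$, then $\Sigma\to I'_0$ is not dominant.
\item If $\down=r$ and some fibre of $\Sigma\to I'_0$ is finite and
  non-empty, then $\Sigma\to I'_0$ is dominant.
\end{enumerate}
\end{lem}
\begin{proof}
The cells $I_0y_1$ and $I'_0\phi y_1$ parametrise minimal galleries of fixed
type and fixed origin. Build such a gallery one step at a time. Those with
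prescribed kinds of steps, if there are any, form an iterated bundle with
fibre $\mathbf A^1$ for an up step, $\mathbf G_m$ for a fold and a point for
a down step. So their codimension is the number of down steps.

Let $W\subset I_0y_1$ and $W'\subset I'_0\phi y_1$ be the subvarieties given
by the pattern, and replace $I'_0$ by an algebraic quotient through which it
acts. Then $\Sigma$ is the preimage of $W'$ under the map
$I'_0\times W\to I'_0\phi y_1$, $(g,y)\mapsto g^{-1}\phi y$. This map is
flat, as the action is transitive. So every component of $\Sigma$ has
dimension $\dim I'_0+r-\down$, and both claims follow.
\end{proof}

We say that $a$ \emph{overtakes} $b$ at a crossing where $q_a-q_b$ increases
through $\frac1p\Z$. Between crossings, let $\lab(a)$ be the index $i$ with
$E(\phi y_t)_i\equiv pq_a(t)\pmod\Z$. The next lemma is a form of Guilhot's
bound \cite[Thm.~2.4]{Gu}.

\begin{lem}\label{lem:folds}
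The number of folds in the second gallery is at most the number of pairs
$(a,b)$ such that $a$ overtakes $b$ at some time and $\lab(a)>\lab(b)$ at
$t=0$.
\end{lem}
\begin{proof}
At a given time write $a\to b$ if $a$ will still overtake $b$, and let
$\Psi$ count the pairs with $a\to b$ and $\lab(a)>\lab(b)$. A step which is
not a fold leaves the labels unchanged, so it does not increase $\Psi$.

Consider a fold at which $a$ overtakes $b$. It starts at a chamber which is
not special, so $\lab(a)>\lab(b)$, and it exchanges these two labels. Thus
the pair $(a,b)$ is no longer counted. The exchange affects the contribution
of a third index $c$ only if its label lies between the other two. In that
case the contribution changes from $[a\to c]+[c\to b]$ to
$[b\to c]+[c\to a]$. At this crossing $pq_a\equiv pq_b\pmod\Z$, and $q_a-q_b$
ends above its present value. Hence $b\to c$ implies $a\to c$, and $c\to a$
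implies $c\to b$. So each fold lowers $\Psi$.
\end{proof}

\subsection{Separated norms}\label{ss:separated}
Fix a regular norm $y$ whose values are separated, and a covering by arcs as
in the definition. We call the lifts of the arcs to $\R$ \emph{clusters}.
Any two clusters are more than $1/p$ apart, and $\phi y$ is regular. Let
$\cN$ be the orbit of $y$ under the automorphisms with unit determinant.

Choose a point in each arc. For $y'\in\cN$ let $\bar y'$ be the norm
obtained by moving each value to the chosen point of its cluster. Put
$\Res(y')=\{y''\in\cN:\bar y''=\bar y'\}$, and identify it with the residue
of $\bar y'$. The images of the arcs are disjoint, which has two
consequences. First, $\phi$ identifies the graded pieces, and so the
residues, of $\bar y'$ and $\phi\bar y'$. Second, each lattice of the chain
of $\phi y'$ has a basis splitting $\phi\bar y'$ with coordinates in a
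closed interval of length one. Hence
\numequation\label{eq:depth}
\text{an endomorphism of such a lattice has value $\ge-1$ for
$\phi\bar y'$.}
\end{equation}

The flags $F$ and $E$ induce complete flags in the graded pieces, and so
give elements $y'_F$ and $y'_E$ of $\Res(y')$. Counting inversions, we see
that on $\Res(y')$ we have, up to additive constants,
\numequation\label{eq:gates}
-\cL(F(y''))=\dist(y'',y'_F),\qquad \cL(E(\phi y''))=\dist(y'',y'_E).
\end{equation}
So $D$ attains its minimum on $\Res(y')$ exactly along the minimal galleries
from $y'_F$ to $y'_E$.

Let $U'$ be the group of isometries of $\phi\bar y$ which act trivially on
the graded pieces. Translating $E$ by $U'$ changes neither $y_E$ nor the
restriction of $D$ to $\Res(y)$.

\begin{prop}\label{prop:minimum}
Fix a bounded subset $\cN_0\subset\cN$, and replace $E$ by its translate
under a general element of $U'$. Then $D(y')>D(y_E)$ for every
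$y'\in\cN_0\setminus\Res(y)$.
\end{prop}
\begin{proof}
Put $y_0=y_E$, and let $I'_0$ be the stabiliser of $\phi y_0$. Using a basis
which splits $\phi y_0$ and $E$, we see that $I'_0$ is the product of $U'$
and the stabiliser of $E$ in $I_0'$. Thus $E$ is general in its
$I'_0$-orbit. By Lemma~\ref{lem:transverse} we may assume that $y_0$ is
transverse. Only finitely many types of gallery lead from $y_0$ into
residues meeting $\cN_0$. By Lemma~\ref{lem:count}(1) we may assume that all
such galleries have $\down\le r$.

Suppose that $y'\in\cN_0$ has $D(y')\le D(y_0)$, and put $y_1=y'_F$. Then
$D(y_1)\le D(y_0)$. We must show that $\bar y_1=\bar y_0$. By
\eqref{eq:depth} and Lemma~\ref{lem:rigid}, we have the following fact.
\begin{itemize}
\item[$(*)$] If $y''\in\cN$ is transverse and $F(\bar y'')=F(\bar y_0)$,
  then $\bar y''=\bar y_0$.
\end{itemize}
We check the two hypotheses for $y_1$.

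\emph{Step 1: $F(\bar y_1)=F(\bar y_0)$.}
Join $y_0$ to $y_1$ as in Subsection~\ref{ss:galleries}. Call a crossing
\emph{initial} if its hyperplane contains $\bar y_0$, and \emph{final} if it
contains $\bar y_1$. These crossings are integral, and a crossing can be
both. Let $\rho_0$ and $\rho_1$ be their numbers. We choose the second
gallery to pass through the projection of $\phi y_0$ to the residue of
$\phi\bar y_1$, so that the final crossings come last. Let $\Pi$ be the
number of pairs $(a,b)$ such that $a$ overtakes $b$.

Consider one such pair. There is a fractional crossing between any two of
its integral crossings. Since clusters are more than $1/p$ apart, there is
also one before its first integral crossing, unless that is initial, and one
after its last, unless that is final. A pair with no integral crossing has a
fractional one. Summing over pairs,
\[ r'\ge r+\Pi-\rho_0-\rho_1. \]

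The last $\rho_1$ steps of the first gallery form a minimal gallery in
$\Res(y_1)$ ending at $y'_F$. By \eqref{eq:gates} they are down steps, so
the first gallery has at most $r-\rho_1$ folds. Since $y_0=y_E$, labels
increase with values within each cluster at $t=0$. So if $a$ overtakes $b$
at an initial crossing, then $\lab(a)<\lab(b)$ at $t=0$. By
Lemma~\ref{lem:folds} the second gallery has at most $\Pi-\rho_0$ folds.

Thus at most $r'$ of the $2r+r'$ steps are folds, and $\up+\down\ge2r$. On
the other hand $\up\le\down$ by \eqref{eq:updown}, and $\down\le r$. So all
these inequalities are equalities. In particular $\up=\down=r$, and the first
$r-\rho_1$ steps of the first gallery are folds.

Let $y^*\in\Res(y_1)$ lie in the chamber reached after these folds. The
vectors $F(y^*)$ and $F(y_0)$ lie in one alcove and in one orbit of the
affine Weyl group, so they are equal. Hence
$F(\bar y_1)=F(\bar y^*)=F(\bar y_0)$.

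\emph{Step 2: $y_1$ is transverse.}
Apply Lemma~\ref{lem:count} to the reversed path, from $y_1$ to $y_0$, and
to its pattern, which has $r$ down steps. Let $y''$ be in the fibre over
$g=1$. Then $F(y'')=F(y_0)$ and $E(\phi y'')=E(\phi y_0)$. So $y''$ is
transverse, it lies in $\Res(y_0)$ by $(*)$, and it equals $y_E=y_0$ by
\eqref{eq:gates}. The fibre is therefore one point, and
Lemma~\ref{lem:count}(2) applies.

Let $g$ be general in the stabiliser of $\phi y_1$. We have shown that some
norm has the same invariants for $(F,gE)$ as $y_0$ has for $(F,E)$. Also
$y_1$ is transverse for $(F,gE)$, by Lemma~\ref{lem:transverse}, and
$n_i(y_1)$ does not depend on $g$. Therefore
\[ n_i(y_1)=N_i(F,gE)\ge n_i(y_0)=N_i(F,E)\ge n_i(y_1), \]
and $y_1$ is transverse for $(F,E)$.
\end{proof}

\section{Components for separated types}

\subsection{A degeneration of Kisin varieties}\label{ss:degeneration}
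In this subsection $\tau$ is any tame type. An \emph{ordering} for a profile
$\lambda$ consists of a total order $\prec$ on $\Z/n\Z$ for each $j$, such
that $a\prec b$ if $\lambda_{j,a}<\lambda_{j,b}$, and $a+1\prec a$ if
$x_{j,a}=x_{j,a+1}$. Fix one, and let $b_1,\dots,b_n$ be the standard basis
of $V_j$ listed in this order. Given $g_j\in I_j$, define flags in $V_j$ by
\[ F_{j,i}=\langle b_1,\dots,b_i\rangle,\qquad
   E_j^i=g_j^{-1}\langle b_{i+1},\dots,b_n\rangle, \]
with the evident bases of the graded pieces. We apply
Section~\ref{sec:flags} to $\phi:V_j\to V_{j+1}$ and the pair
$(F_j,E_{j+1})$, and write $D_j$ for the resulting function.

Let $\chi_j(t)b_i=t^ib_i$. For $t\ne0$ the matrices
$A_j(t)=\chi_j(t)v^{\lambda_j}g_j$ give a point of $\cC(\lambda)$. Its Kisin
variety lies in a projective scheme $\mathcal B$ independent of $t$. Indeed,
if $h$ is a point of it over any ring, then
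$\phi(h_{j-1})=A_j(t)^{-1}h_jA'_j$ with $A'_j\in\cA_j$. So the least value
$\nu$ of the $h_j$ satisfies $p\nu\ge\nu-e$, and the same holds for the
$h_j^{-1}$. Taking determinants, we may also assume that $\det h_j$ is a
unit at every $\kappa$-point of $\mathcal B$.

Let $m_{j,i}$ be the sum of the $i$ smallest entries of $\mu_j$, and put
\[ T_{j,i}(t)=t^{-i(i+1)/2}\,v^{-m_{j,i}}\wedge^iA_j(t). \]
This is polynomial in $t$, and $T_{j,i}(0)=\Pi_i\circ\wedge^ig_j$, where
$\Pi_i$ is the coordinate projector onto $b_1\wedge\dots\wedge b_i$. Let
$Y\subset\mathcal B\times\mathbf A^1$ be the closed subscheme on which
\numequation\label{eq:Y}
\wedge^ih_j^{-1}\circ T_{j,i}(t)\circ\wedge^i\phi(h_{j-1})
\quad\text{preserves}\quad\wedge^i\Lambda
\end{equation}
for all $i,j$ and all lattices $\Lambda$ in the chain of $x_j$. For $A$ in
the special fibre of $\cA_j$, which is reduced, $v^{-m_{j,i}}\wedge^iA$
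preserves each $\wedge^i\Lambda$. So for $t\ne0$ the fibre $Y_t$ contains
the Kisin variety of $A(t)$ as a closed subscheme. The point $x=(x_j)$ lies
in every fibre.

At a point $(y_j)$ of $Y_0$, the operator $T_{j,i}(0)$ maps
$\wedge^i(\phi y_{j-1})_{\ge\theta}$ into $\wedge^i(y_j)_{\ge\theta}$. In
other words,
\numequation\label{eq:limit}
S_i(E_j(\phi y_{j-1}),\theta)\le S_i(F_j(y_j),\theta)
\quad\text{for all }i,j,\theta.
\end{equation}

Fix a sufficiently small $\varepsilon>0$, and let $\tilde x_j$ be the
regular norm with coordinates $x_{j,a}+a\varepsilon$ for $1\le a\le n$. Both
$\phi\tilde x_j$ and $\tilde x_{j+1}$ lie in the chamber fixed by $I_{j+1}$.
By Lemma~\ref{lem:transverse} we may assume from now on that \emph{each
$\tilde x_j$ is transverse for $(F_j,E_{j+1})$}.

\begin{lem}\label{lem:tangent}
Each projector $\pr_i$ of $(F_j,E_{j+1})$ preserves a lattice $\Lambda_i$ in
the chain of $x_{j+1}$. Every tangent vector to $Y_0$ at $x$ is represented
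by a tuple $(1+\epsilon X_j)$ such that:
\begin{enumerate}
\item $1+\epsilon X_j$ is a point of $U_{F_j}$;
\item $\phi(X_j)=Z+Z'$, where $Z\in\gp_{j+1}$ and $Z'$ preserves $E_{j+1}$;
\item $[\pr_i,\phi(X_j)]$ preserves $\Lambda_i$ for each $i$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the sets $\mathsf I,\mathsf J$ in the proof of
Lemma~\ref{lem:transverse}. By the definition of an ordering, they meet each
block of indices with equal exponents in two final segments, and these are
nested. So the function of $\theta$ whose maximum is $n_i(\tilde x_j)$ is
monotone as $\theta$ passes through a block. Its maximum is therefore
attained between blocks, which proves the first claim.

Put $X'_j=g_j\phi(X_{j-1})g_j^{-1}$. Condition \eqref{eq:Y} says that
$\Pi_iX'_j-X_j\Pi_i$ preserves each $\wedge^i\Lambda$, where the matrices
act as derivations. In the basis $(b_i)$ this means that the strictly lower
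triangular part of $X_j$, the strictly upper triangular part of $X'_j$, and
the diagonal part of $X_j-X'_j$ all lie in $\gp_j$. We are free to change
$X_j$ by $\gp_j$, so we may assume that $X_j$ preserves $F_j$. We also
obtain (2), where the trace of $Z'$ on $V_{j+1}/E^i_{j+1}$ equals the trace
$t_{j+1,i}$ of $X_{j+1}$ on $F_{j+1,i}$.

Multiply (2) by $\pr_i$ and take traces. Since $\pr_iZ$ preserves
$\Lambda_i$, we get $\varphi(t_{j,i})\equiv t_{j+1,i}$ modulo $\kappa[[v]]$.
As $\varphi$ multiplies the order of a pole by $p$, and $j$ runs over a
cycle, no $t_{j,i}$ has a pole. So we may remove the diagonal of $X_j$,
which gives (1). Finally $\phi(X_j)$ preserves the image of $\pr_i$ and $Z'$
preserves its kernel, so that
\[ [\pr_i,\phi(X_j)]=\pr_i\phi(X_j)(1-\pr_i)=\pr_iZ(1-\pr_i). \]
This gives (3).
\end{proof}

\subsection{The profiles in \texorpdfstring{$\cP_\tau$}{P}}
For the rest of this section $\tau$ is separated. We fix clusters at each
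$j$, enlarged slightly so as to contain the values of $\tilde x_j$. We write
$\bar x_j$ for the norm obtained from $\tilde x_j$ as in
Subsection~\ref{ss:separated}.

\begin{lem}\label{lem:ordering}
If $\lambda\in\cP_\tau$, then $\lambda$ has an ordering with the following
property. If $a<b$, the exponents $x_{j,a}$ and $x_{j,b}$ lie in one
cluster, and $a\prec b$, then $s(a)\prec s(b)$.
\end{lem}
\begin{proof}
Choose $\theta_j$ outside $pB+\Z$ for every cluster $B$ at $j-1$. Let
$\beta_j(a)$ be the cluster containing the representative of $x_{j,a}+\Z$ in
$(\theta_j,\theta_j+1)$, and order clusters from left to right. Order the
indices at $j$ lexicographically by the sequences
\[ \bigl(\lambda_{j,a},\ \beta_j(a),\ \lambda_{j+1,s(a)},\
   \beta_{j+1}(s(a)),\ \lambda_{j+2,s^2(a)},\ \dots\bigr), \]
and break ties by decreasing index in $\{1,\dots,n\}$. This is an ordering,
by the definition of a profile.

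Let $a,b$ be as in the statement. Since $a\prec b$, we have
$\delta=x_{j,b}-x_{j,a}>0$. Let $l\ge1$ be greatest with $p^l\delta<1$. For
$1\le t\le l$ the segment $[p^tx_{j,a},p^tx_{j,b}]$ lies in $p$ times a
cluster, so it avoids $\theta_{j+t}+\Z$. Hence $s^t(a)$ and $s^t(b)$ have
the same $\beta$ for $1\le t<l$, while
$\beta_{j+l}(s^l(a))<\beta_{j+l}(s^l(b))$.

If $\lambda_{j,a}<\lambda_{j,b}$, then $s(a)\prec s(b)$ follows from this
and the definition of $\cP_\tau$. Otherwise $\lambda_{j,a}=\lambda_{j,b}$.
Since the two exponents lie in one cluster we have
$\beta_j(a)\ge\beta_j(b)$, and $a\prec b$ forces equality. The order of $a$
and $b$ is then that of $s(a)$ and $s(b)$.
\end{proof}

\begin{prop}\label{prop:point}
If $\lambda\in\cP_\tau$, then some point of $\cC(\lambda)$ has Kisin variety
equal to a single reduced point.
\end{prop}
\begin{proof}
Use the ordering of Lemma~\ref{lem:ordering}. Translate each $E_{j+1}$ by a
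general element of the group $U'\subset I_{j+1}$ attached to $\tilde x_j$.
This preserves transversality, which is an open condition, and
Proposition~\ref{prop:minimum} then holds for all norms refining the points
of $\mathcal B$. Since $Y\to\mathbf A^1$ is proper, it is enough to show
that $Y_0$ is the reduced point $x$.

Let $c_F$ and $c_E$ be the elements of $\Res(\tilde x_j)$ induced by $F_j$
and $E_{j+1}$. We claim that $\tilde x_j$ lies on a minimal gallery between
them. This depends only on their positions relative to $\tilde x_j$, which
do not depend on $g_{j+1}$; so take $g_{j+1}=1$. For $a<b$ in one cluster,
the wall $q_a=q_b$ separates $\tilde x_j$ from $c_F$ exactly when
$a\prec b$, and from $c_E$ exactly when $s(b)\prec s(a)$. No wall does both,
which proves the claim. Thus $D_j(\tilde x_j)=D_j(c_E)$. Note also that
$\sum_jD_j(\tilde x_j)=0$, because
$\cL(E_{j+1}(\phi\tilde x_j))=\cL(F_{j+1}(\tilde x_{j+1}))$.

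\emph{Points.} Let $(y_j)$ be a point of $Y_0$. Refine $y_j$ to a norm
$\tilde y_j$ in the orbit of $\tilde x_j$, using the flags that $F_j$
induces on its graded pieces. Then $\cL(F_j(\tilde y_j))=\cL(F_j(y_j))$ and
$\cL(E_{j+1}(\phi\tilde y_j))\le\cL(E_{j+1}(\phi y_j))$. By
Proposition~\ref{prop:minimum}, \eqref{eq:limit} and Lemma~\ref{lem:order},
\[ 0=\sum_jD_j(\tilde x_j)\le\sum_jD_j(\tilde y_j)
   \le\sum_j\bigl(\cL(E_j(\phi y_{j-1}))-\cL(F_j(y_j))\bigr)\le0. \]
So equality holds throughout. It follows that $E_j(\phi y_{j-1})=F_j(y_j)$,
and that $\tilde y_j$ lies in $\Res(\tilde x_j)$, on a minimal gallery from
$c_F$ to $c_E$.

Choose bases of the graded pieces of $\bar x_j$ which split $c_F$ and $c_E$.
Apartments are convex, so these bases also split $\tilde x_j$ and
$\tilde y_j$. Thus $y_j$ and $x_j$ differ only in the values that they
assign to the basis vectors; let $\delta_j\in\R^n$ be the difference. Then
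$F_j(y_j)-F_j(x_j)$ is a permutation of $\delta_j$, and
\[ F_{j+1}(y_{j+1})-F_{j+1}(x_{j+1})=E_{j+1}(\phi y_j)-E_{j+1}(\phi x_j) \]
is a permutation of $p\delta_j$. Hence $\|\delta_{j+1}\|=p\|\delta_j\|$ for
all $j\in\Z/f\Z$. So $\delta_j=0$ and $y_j=x_j$.

\emph{Tangent vectors.} Let $(X_j)$ be as in Lemma~\ref{lem:tangent}. By
parts (1) and (3) of that lemma, \eqref{eq:depth} and Lemma~\ref{lem:rigid},
the element $1+\epsilon X_j$ fixes $\bar x_j$. So $X_j$ acts on the graded
pieces of $\bar x_j$. There it preserves the flag $c_F$. By part (2), it is
also the sum of an endomorphism preserving the partial flag given by $x_j$
and one preserving $c_E$. In the bases chosen above, a matrix entry allowed
by both $c_F$ and $c_E$ is allowed by $\tilde x_j$, since $\tilde x_j$ lies
between them. Hence $X_j\in\gp_j$, and the tangent vector is zero.
\end{proof}

\subsection{Vertical components}
We now work in the product of the buildings of the $V_j$. A tuple $A$
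defines a map $\Phi$ on norms by $(\Phi y)_j=A_j\phi y_{j-1}$. Let
$\mathsf R$ be the residue of either $x$ or $\bar x$. In both cases $\Phi$
identifies graded pieces, so it maps $\mathsf R$ isomorphically onto a
residue. The following is a version of Lusztig's decomposition of a loop
group into pieces \cite{Lu}.

\begin{lem}\label{lem:bedard}
There is a chamber $c^*\in\mathsf R$ with
$c^*=\proj_{\mathsf R}(\Phi c^*)$.
\end{lem}
\begin{proof}
The map $\proj_{\mathsf R}\circ\,\Phi$ sends subresidues of $\mathsf R$ onto
subresidues. Explicitly, it refines the lattice chain of $\mathsf R$ by the
image of the chain defining the subresidue. Its iterated images decrease, so
they stabilise at a subresidue $\mathsf R_\infty$. For $\mathsf R_\infty$
the number of graded pieces does not grow. By the Zassenhaus lemma the map
on $\mathsf R_\infty$ is then induced by $\kappa$-linear isomorphisms
permuting the graded pieces. Triangularising the composite around each cycle
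gives a fixed chamber.
\end{proof}

\begin{prop}\label{prop:vertical}
If $\lambda\notin\cP_\tau$, then $\dim\Zbar(\lambda)<d$.
\end{prop}
\begin{proof}
Let $w^*$ denote the relative position of $(c^*,\Phi c^*)$. It has minimal
length in its coset $W_{\mathsf R}w^*$, where $W_{\mathsf R}$ is the Weyl
group of $\mathsf R$, and the \'etale $\varphi$-module of $A$ lies in the
image of $\cY_{w^*}$.

First let $\mathsf R$ be the residue of $x$, and let $A\in Pv^\lambda P$.
The possible $w^*$ index the $I$-orbits on the irreducible variety
$P\backslash Pv^\lambda P$, and the orbit of $w^*$ has dimension
$\ell(w^*)$. By the definition of a profile, $v^\lambda$ is one of them. It
has length $d$, so all the others are shorter. The images of the $\cY_{w^*}$
cover $\cC(\lambda)$, and therefore $\cY_{v^\lambda}\to\cC(\lambda)$ is
dominant.

Now let $\mathsf R$ be the residue of $\bar x$, and let $A\in Iv^\lambda I$.
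It suffices to show that $\ell(w^*)<d$, since the morphisms
$\cY_{w^*}\to\cR$ are representable and only finitely many $w^*$ occur. Let
$c$ be the standard chamber. We have
\[ \dist(c,c^*)+\ell(w^*)=\dist(c,\Phi c^*)
   \le\dist(c,\Phi c)+\dist(\Phi c,\Phi c^*)=d+\dist(c,c^*). \]
Suppose that equality holds. If $w\in W_{\mathsf R}$ is the relative
position of $(c,c^*)$, then $ww^*=v^\lambda\phi(w)$, and lengths add on both
sides. Put $c'=ww^*c$, a chamber of the standard apartment. We use
coordinates $q_a$, $a\in\Z$, with $q_{a+n}=q_a+1$, on each factor.

Let $a<b$ lie in one cluster at $j$, and suppose that $q_b<q_a$ on $c'$.
Since $w^*$ is minimal, the wall $q_a=q_b$ separates $c$ from $wc$. Applying
$v^\lambda\phi$, we find that the wall
\[ q_{s(b)}-q_{s(a)}=\lambda_{j+1,s(a)}-\lambda_{j+1,s(b)} \]
has $v^\lambda c$ above it and $c'$ below it. As lengths add, $c$ is above
it too. Since $0<q_{s(b)}-q_{s(a)}<1$ on $c$, we deduce that
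$\lambda_{j+1,s(a)}\le\lambda_{j+1,s(b)}$, and then that
$q_{s(b)}<q_{s(a)}$ on $c'$. The argument can be repeated for as long as the
two indices stay in one cluster.

If $a<b$ lie in one cluster and $\lambda_{j,a}<\lambda_{j,b}$, then the wall
$q_a=q_b$ separates $c$ from $v^\lambda c$, and hence from $c'$. So the
previous paragraph applies. It shows that $\lambda\in\cP_\tau$, which is a
contradiction.
\end{proof}

\subsection{Irreducible components}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) was proved in Subsection~\ref{ss:stacks}. Let $\cU\subset\cZ^\tau$
be the open substack over which the fibres of $\Theta$ have length one. Over
$\cU$ the proper morphism $\Theta$ is a closed immersion. It is also
scheme-theoretically dominant, so it is an isomorphism there.

By Proposition~\ref{prop:point}, $\Theta^{-1}(\cU)$ meets $\Cbar(\lambda)$
for each $\lambda\in\cP_\tau$. So the corresponding $\Zbar(\lambda)$ have
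dimension $d$, are pairwise distinct, and are birational to the
$\Cbar(\lambda)$. By Lemma~\ref{lem:equidim} and
Proposition~\ref{prop:vertical}, they are all the components of
$\cZ^{\tau,1}$. In particular $\cU$ is dense. Its special fibre is reduced
because that of $\cC^\tau$ is.
\end{proof}

\section{Types which are not separated}

We now prove Theorem~\ref{thm:counter}. Any family of $n$-element multisets
in $\Z_{(p)}/\Z$, indexed by $\Z/f\Z$ and each equal to $p$ times the
previous one, is the family of exponents of a tame type. In all our examples
\[ 0\le x_{j,1}<\dots<x_{j,n}<1-1/p. \]
Thus $P_j=I_j$, and $\mu=(\mu_j)$ is a profile.

\subsection{An uncontracted component}
\begin{lem}\label{lem:mu}
For such a type, $\Zbar(\mu)$ has dimension $d$, and so is an irreducible
component of $\cZ^{\tau,1}$.
\end{lem}
\begin{proof}
Use the ordering $n\prec\dots\prec1$ in Subsection~\ref{ss:degeneration}.
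Then $q=F_j(x_j)$ has $q_k-q_i\in(1/p-1,0)$ for $i<k$. By
Lemma~\ref{lem:tangent} and Lemma~\ref{lem:rigid}, applied to $x_j$ itself,
the tangent space to $Y_0$ at $x$ is zero. The same then holds for $Y_t$
with $t$ general. So $\Theta$ is unramified at some point of $\cC(\mu)$.
\end{proof}

Consequently, if every point of $\cC(\mu)$ has a model on
$\Cbar(\lambda')$, then $\Zbar(\lambda')=\Zbar(\mu)$. We produce such models
by Schubert calculus. Let $G=\GL_n$ be the group of constant matrices, with
Borel subgroup $B=G\cap I_j$, simple reflections $\sigma_a$ and longest
element $w_0$.

\subsection{Ramified fields}
Suppose that each $\mu_j$ is strictly decreasing, which can be arranged when
$e\ge n-1$. Take exponents $x_a$ independent of $j$, and write
$px_a=\gamma_a+x_{\bar s(a)}$ with $\gamma_a\in\Z$ and $\bar s\in S_n$.

\begin{prop}\label{prop:schubert}
Let $J\subset\{1,\dots,n-1\}$ consist of $m$ pairwise non-adjacent indices,
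and suppose that $\gamma_b=\gamma_{b+1}$ and $\bar s(b)\le a<\bar s(b+1)$
for all $a,b\in J$. Put $\sigma=\prod_{a\in J}\sigma_a$ and
$\lambda'=\sigma\mu$. Then $\Zbar(\lambda')=\Zbar(\mu)$, and
$\Cbar(\lambda')\to\Zbar(\lambda')$ is generically finite of degree at least
$m!$.
\end{prop}
\begin{proof}
Let $H=\GL_2^J\subset G$ act on the planes $\langle e_a,e_{a+1}\rangle$,
$a\in J$. On $H$ the map $\phi$ is conjugation by $\bar s$, and it induces
an embedding $(\mathbf P^1)^J=H/(H\cap B)\to G/B$.

The Schubert variety $\Omega=\overline{Bw_0\sigma B}/B$ is the intersection
of the $m$ divisors $\overline{Bw_0\sigma_aB}/B$, $a\in J$. This holds as
schemes, because intersections of Schubert varieties are reduced
\cite[Ch.~2]{BK}. The divisor indexed by $a$ has degree one on the line
indexed by $b$, since $\bar s(b)\le a<\bar s(b+1)$. So the intersection of
any translate of $\Omega$ with $(\mathbf P^1)^J$ is either infinite or of
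length $m!$.

As $\mu_j$ is strictly decreasing, $v^{\mu_j}=\xi_jw_0$ with $\xi_j$ minimal
in $S_n\xi_jS_n$, and lengths add in
$v^{\lambda'_j}=\sigma\cdot\xi_j\cdot w_0\sigma$. Hence
\[ H\cdot I_j\xi_j\cdot\overline{I_jw_0\sigma I_j}\subset
   \overline{I_jv^{\lambda'_j}I_j}. \]
Let $A$ be a point of $\cC(\mu)$. Then $A_j\in I_j\xi_jk_j$ for some
$k_j\in\GL_n(\kappa[[v]])$, with reduction $\bar k_j\in G$. A tuple $(h_j)$
of points of $(\mathbf P^1)^J$ gives a model on $\Cbar(\lambda')$ as soon as
$\bar k_{j+1}\phi(h_j)\in\Omega$ for all $j$. So the fibre of
$\Cbar(\lambda')\to\cR$ over the image of $A$ is infinite or has length at
least $(m!)^f$. The proposition now follows from Lemma~\ref{lem:mu} and
generic flatness.
\end{proof}

For Theorem~\ref{thm:counter}(1) with $e\ge2$, take $x=(0,1,p)/(p^2-1)$ and
$J=\{1\}$. Here $\gamma=(0,0,1)$ and $\bar s=\sigma_2$, and $x_3<1-1/p$
since $p>2$.

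For Theorem~\ref{thm:counter}(2), take $J=\{m,m+2,\dots,3m-2\}$ and any
permutation $\bar s$ with
\[ \bar s(J)=\{1,\dots,m\},\qquad \bar s(J+1)=\{3m-1,\dots,4m-2\}. \]
Put $\gamma_1=0$, and let $\gamma_{a+1}-\gamma_a$ be $0$ for $a\in J$ and $1$
otherwise. Set $x_a=\sum_{t\ge0}\gamma_{\bar s^t(a)}p^{-t-1}$. Since
$\gamma_n=3m-3\le p-2$, we have $0\le x_a<1-1/p$. The $x_a$ are strictly
increasing: for $a\notin J$ compare the first digits of $x_a$ and $x_{a+1}$,
and for $a\in J$ compare the second digits, using
$\gamma_m<\gamma_{3m-1}$. So Proposition~\ref{prop:schubert} applies.

\subsection{An unramified field}
Finally let $K=\Q_{p^2}$ with $p>2$, and take
\[ x_1=\frac{(0,1,p^2)}{p^4-1},\qquad x_0=px_1,\qquad
   \mu_0=(1,0,0),\qquad\mu_1=(1,1,0). \]
Put $\lambda'_0=(0,1,0)$ and $\lambda'_1=\mu_1$. Let $H=\GL_2$ act on
$\langle e_1,e_2\rangle$. On $H$, the map $\phi:V_1\to V_0$ induces the
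identity, and $\phi:V_0\to V_1$ induces conjugation by $\sigma_2$.

Let $A$ be a point of $\cC(\mu)$. Choose $h_1\in H$ with
$A_0h_1\in I_0v^{\mu_0}\sigma_1I_0$. The element $v^{\mu_0}\sigma_1$ is
shorter than $v^{\lambda'_0}=\sigma_1v^{\mu_0}\sigma_1$. So
$h_0^{-1}A_0h_1\in\overline{I_0v^{\lambda'_0}I_0}$ for every $h_0\in H$.

Let $\omega$ be the shift $e_a\mapsto e_{a+2}$. Then $h_1^{-1}A_1$ lies in
$\omega\GL_3(\kappa[[v]])$, and $\overline{I_1v^{\mu_1}I_1}/I_1$ is a
Schubert divisor in $\omega\GL_3(\kappa[[v]])/I_1\cong G/B$. Both Schubert
divisors have degree one on the curve $h_1^{-1}A_1\phi(H)I_1/I_1$. So we can
choose $h_0\in H$ with
$h_1^{-1}A_1\phi(h_0)\in\overline{I_1v^{\mu_1}I_1}$. The pair $(h_0,h_1)$
gives a model on $\Cbar(\lambda')$, and $\Zbar(\lambda')=\Zbar(\mu)$ by
Lemma~\ref{lem:mu}. This completes the proof of
Theorem~\ref{thm:counter}. \qed

\end{document}
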